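\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}
 \newtheorem{cor}{Corollary}
 \newtheorem{lem}{Lemma}
\theoremstyle{remark}
 \newtheorem{rem}{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title[Common Fixed Points of Nonexpansive Semigroups]
{Short Proofs of Suzuki's Theorems on Common Fixed Points of
Nonexpansive Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonexpansive semigroup, Invariant mean, Opial property,
 Mann iteration}
\subjclass[2020]{Primary 47H20, Secondary 47H10}

\begin{abstract}
Suzuki showed that, on a weakly compact convex set with the Opial property,
a commutative nonexpansive semigroup has the same fixed points as its
average under an invariant mean.
We prove this by an induction on a single inequality,
with no auxiliary lemmas.
We then give a short, self-contained proof of his strong convergence theorem
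on compact convex sets.
\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a weakly compact convex subset of a real Banach space $E$,
and let $(S,+)$ be a commutative semigroup, possibly without identity.
A {\it nonexpansive semigroup} on $C$ is a family
$\mathcal S=\{T(t):t\in S\}$ of self-mappings of $C$ such that
$$ \|T(t)x-T(t)y\|\le\|x-y\| \quad\text{and}\quad T(s+t)x=T(s)T(t)x $$
for $s,t\in S$ and $x,y\in C$.
Its set of common fixed points is written $F(\mathcal S)$.

Averaging the mappings $T(t)$ with an invariant mean $\mu$ produces one
nonexpansive mapping $T_\mu$.
Suzuki \cite[Theorems 3--5]{S} proved that the fixed points of $T_\mu$ are
exactly the points of $F(\mathcal S)$
if $E$ has the Opial property or $C$ is compact.
From this he derived the strong convergence of a Mann-type iteration
on compact $C$ \cite[Theorem 6]{S}.
Neither result requires strict convexity.
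The case of two commuting mappings on a compact set goes back to \cite{S02},
and a single mapping is treated in \cite{S05c}.
For related work on compact sets, see Miyake and Takahashi \cite{MT} and,
for amenable semigroups, Lau, Miyake and Takahashi \cite{LMT}.

The purpose of this paper is to simplify the proofs of both results.
For the characterization we keep Suzuki's plan:
use norming functionals to find a sequence in the orbit that stays far from
its weak limit, and then apply the Opial property.
The difficulty lies in finding the sequence.
In \cite{S}, the mean is extended to all bounded functions,
the lower densities of two families of subsets of $S$ are estimated,
and these subsets are shown to intersect.
This takes five lemmas and a theorem
\cite[Lemmas 1, 2, 4--6 and Theorem 2]{S}.
We replace all of it by inequality \eqref{EQ:key} below,
which passes from one index to the next because a function with
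mean less than $1$ takes a value less than $1$.
The same argument covers invariant means and asymptotically invariant nets,
in the Opial case and the compact case alike.

The convergence theorem also needs a lemma on Mann-type sequences,
which is quoted without proof in \cite{S}.
We include a short proof.
Thus, once $T_\mu$ is defined, the only outside results we use are
the Hahn--Banach and Eberlein--\v{S}mulian theorems.

\section{Preliminaries}

We keep $E\ne\{0\}$, $C$, $S$ and $\mathcal S$ as above.
We say that $C$ has the {\it Opial property} (cf.\ \cite{O}) if
$$ \liminf_{n\to\infty}\|y_n-u\|<\liminf_{n\to\infty}\|y_n-y\| $$
whenever a sequence $\{y_n\}$ in $C$ converges weakly to $u$
and $y\in C\setminus\{u\}$.
This holds if $E$ has the Opial property.
It also holds if $C$ is compact,
since the weak and norm topologies then agree on $C$.

Fix a linear space $X$ of bounded real functions on $S$,
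with the supremum norm.
As in \cite{S}, we assume that $X$ contains the constants and the functions
$t\mapsto f(T(t)x)$ for $f\in E^*$ and $x\in C$,
and that it contains $t\mapsto a(s+t)$ whenever $a\in X$ and $s\in S$.
A {\it mean} on $X$ is a linear functional $\mu$ with
$\inf a\le\mu(a)\le\sup a$ for all $a\in X$.
We also write $\mu_t(a(t))$ for $\mu(a)$.
A net $\{\mu_\beta\}$ of means is {\it asymptotically invariant} if
$$ \lim_\beta\,(\mu_\beta)_t\big(a(s+t)-a(t)\big)=0
 \qquad (a\in X,\ s\in S). $$
A mean $\mu$ is {\it invariant} if the constant net $\mu$ has this property.

For a mean $\mu$ and $x\in C$, the standard notation $T_\mu x$
(see \cite{HKT}) stands for the unique point of $C$ with
$$ f(T_\mu x)=\mu_t\big(f(T(t)x)\big) \qquad (f\in E^*). $$
Clearly $T_\mu$ fixes each point of $F(\mathcal S)$.
Put $M=\sup_{x\in C}\|x\|$. For means $\mu,\nu$ and $x,y\in C$, the identity
$$ f(T_\mu x-T_\nu y)
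 =\mu_t\big(f(T(t)x-T(t)y)\big)+(\mu-\nu)_t\big(f(T(t)y)\big) $$
gives
\begin{equation}\label{EQ:lip}
 \|T_\mu x-T_\nu y\|\le\|x-y\|+M\|\mu-\nu\|.
\end{equation}
In particular, $T_\mu$ is nonexpansive.

\section{Characterizations}

The following statement contains Theorems 3 and 4 of \cite{S}
and the remark after them.

\begin{thm}[Suzuki \cite{S}]\label{THM:chara}
Suppose that $C$ has the Opial property.
Let $\{\mu_\beta\}$ be an asymptotically invariant net of means on $X$,
and let $z\in C$.
Then $z\in F(\mathcal S)$ if and only if $T_{\mu_\beta}z\to z$ weakly.
In particular, for an invariant mean $\mu$,
we have $z\in F(\mathcal S)$ if and only if $T_\mu z=z$.
\end{thm}

\begin{proof}
If $z\in F(\mathcal S)$, then $T_{\mu_\beta}z=z$ for every $\beta$.
For the converse, let $T_{\mu_\beta}z\to z$ weakly, and put
$$ z_t=T(t)z, \qquad \lambda=\sup_{t\in S}\|z_t-z\|. $$
We must show that $\lambda=0$.
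For $s\in S$, choose $f_s\in E^*$ of norm one with
$f_s(z_s-z)=\|z_s-z\|$, and consider the weakly continuous affine function
$$ h_s(y)=\lambda-f_s(z_s-y). $$
Then $h_s(y)\ge\lambda-\|z_s-y\|$, with equality at $y=z$.
Hence $\inf_s h_s(z)=0$.
Nonexpansiveness gives $\|z_s-z_{s+t}\|\le\|z-z_t\|\le\lambda$, and so
\begin{equation}\label{EQ:pos}
 h_s(z_{s+t})\ge h_t(z)\ge0 \qquad (s,t\in S).
\end{equation}
The function $t\mapsto h_s(z_t)$ belongs to $X$,
and its $\mu_\beta$-mean is $h_s(T_{\mu_\beta}z)$, which tends to $h_s(z)$.
By asymptotic invariance,
\begin{equation}\label{EQ:mean}
 \lim_\beta\,(\mu_\beta)_t\big(h_s(z_{r+t})\big)=h_s(z) \qquad (r,s\in S).
\end{equation}

We choose $p_1,p_2,\ldots\in S$ with $p_{n+1}\in p_n+S$ and
\begin{equation}\label{EQ:key}
 2^n h_{p_n}(z)+\sum_{k<n}h_{p_k}(z_{p_n})<1 .
\end{equation}
Note that every term on the left is nonnegative by \eqref{EQ:pos}.
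Start with any $p_1$ such that $h_{p_1}(z)<1/2$.
If $p_1,\dots,p_{n-1}$ have been chosen,
then $h_{p_k}(z)<2^{-k}$ for $k<n$.
Since $\inf_s h_s(z)=0$, there is $s\in S$ with
$$ 2^n h_s(z)+\sum_{k<n}h_{p_k}(z)<1 . $$
By \eqref{EQ:mean}, the left side is the limit of the $\mu_\beta$-means of
$$ t\mapsto 2^n h_s(z_{s+p_{n-1}+t})+\sum_{k<n}h_{p_k}(z_{p_{n-1}+t}). $$
This function is therefore less than $1$ at some $t$.
Put $p_n=p_{n-1}+t$.
As $h_{p_n}(z)\le h_s(z_{s+p_n})$ by \eqref{EQ:pos},
inequality \eqref{EQ:key} holds.

Now take a subsequence $\{z_{p_{n_j}}\}$ converging weakly to some $u\in C$.
Passing to the limit in \eqref{EQ:pos} and \eqref{EQ:key} gives
$h_{p_k}(u)\ge0$ and $\sum_{k\le m}h_{p_k}(u)\le1$ for all $k$ and $m$.
Thus $h_{p_k}(u)\to0$.
Since $\|z_{p_k}-u\|\ge\lambda-h_{p_k}(u)$, it follows that
$$ \liminf_{j\to\infty}\|z_{p_{n_j}}-u\|\ge\lambda . $$
But for $n>k$, the point $z_{p_n}$ is within distance $\lambda$
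of both $z$ and $z_{p_k}$.
The Opial property forces $z=u=z_{p_k}$.
Hence $\lambda=h_{p_k}(z)<2^{-k}$ for every $k$, and $\lambda=0$.
\end{proof}

On a compact set the Opial property is automatic and weak convergence is
strong convergence. So Theorem 5 of \cite{S} is a special case.

\begin{cor}[Suzuki \cite{S}]\label{COR:compact}
Suppose that $C$ is compact.
Let $\mu$ be an invariant mean and $\{\mu_n\}$ an asymptotically invariant
sequence of means on $X$. For $z\in C$, these conditions are equivalent:
\begin{enumerate}
\item $z\in F(\mathcal S)$;
\item $T_\mu z=z$;
\item $\|T_{\mu_n}z-z\|\to0$.
\end{enumerate}
\end{cor}

\begin{rem}
We do not need the technical Theorem 2 of \cite{S},
which assumes $T_\mu z=z$ but no Opial property.
It too follows from the construction above,
since the Opial property entered only in the last step.
Indeed, \eqref{EQ:pos} and \eqref{EQ:mean} give
$\inf_t h_{r+t}(z)\le\inf_t h_s(z_{s+r+t})\le h_s(z)$ for all $r,s\in S$.
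Hence $\sup_t\|z_{r+t}-z\|=\lambda$ for every $r$,
so our $\lambda$ equals the number $\limsup_t\|z_t-z\|$ used in \cite{S}.
Moreover, $\|z_{p_k}-z\|\to\lambda$ and
$f_{p_k}(u-z)=h_{p_k}(u)-h_{p_k}(z)\to0$.
Pick terms of $\{p_{n_j}\}$ successively, each far enough out,
and relabel them $p_1,p_2,\dots$, so that
$f_{p_n}(u-z)<(2/3)^{n+1}$ and
$$ \|z_{p_n}-z\|\ge\lambda-3^{-n-1}, \qquad
 f_{p_\ell}(z_{p_n}-z)\le(2/3)^{\ell+1} \quad (\ell<n). $$
Together with $p_{n+1}\in p_n+S$, these are the conclusions of that theorem.
\end{rem}

\section{Convergence Theorem}

The next lemma is due to Suzuki \cite{S05i}; see also \cite[Lemma 8]{S}.
It descends from the asymptotic regularity results of Ishikawa \cite{I},
Edelstein and O'Brien \cite{EO}, and Goebel and Kirk \cite{GK},
which are revisited in \cite{HM,KT}.
The principle behind our proof comes from those works:
unless the steps tend to zero, long runs of them are almost aligned,
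which contradicts boundedness.
We measure the alignment with a norming functional.

\begin{lem}[Suzuki \cite{S05i}]\label{LEM:mann}
Let $\alpha_n\in[0,1]$ satisfy
$0<\liminf_n\alpha_n\le\limsup_n\alpha_n<1$.
If bounded sequences $\{x_n\}$ and $\{w_n\}$ in $E$ satisfy
$x_{n+1}=\alpha_nw_n+(1-\alpha_n)x_n$ and
$$ \limsup_{n\to\infty}\big(\|w_{n+1}-w_n\|-\|x_{n+1}-x_n\|\big)\le0, $$
then $\|w_n-x_n\|\to0$.
\end{lem}

\begin{proof}
Discarding finitely many terms, we may assume that
$c\le\alpha_n\le1-c$ for some $c>0$.
Put $v_n=w_n-x_n$ and $d=\limsup_n\|v_n\|$. Then
$$ x_{n+1}-x_n=\alpha_nv_n, \qquad
 v_{n+1}=(1-\alpha_n)v_n+(w_{n+1}-w_n). $$
By the first identity and the hypothesis,
$\|w_{n+1}-w_n\|\le\alpha_nd+\varepsilon_n$ with $\varepsilon_n\to0$.
By the second, every $g\in E^*$ of norm one satisfies
\begin{equation}\label{EQ:back}
 (1-\alpha_n)\big(d-g(v_n)\big)\le d-g(v_{n+1})+\varepsilon_n .
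\end{equation}
Choose $n_j\to\infty$ and $g_j\in E^*$ of norm one with $g_j(v_{n_j})\to d$.
Since $1-\alpha_n\ge c$, induction on $k$ using \eqref{EQ:back} gives
$\liminf_j g_j(v_{n_j-k})\ge d$ for each $k\ge0$.
Consequently, for every positive integer $N$,
$$ 2\sup_n\|x_n\|
 \ge\liminf_{j\to\infty}g_j(x_{n_j}-x_{n_j-N})
 =\liminf_{j\to\infty}\sum_{k=1}^N\alpha_{n_j-k}\,g_j(v_{n_j-k})
 \ge Ncd . $$
Hence $d=0$.
\end{proof}

We can now prove Theorem 6 of \cite{S}.
The deduction follows Suzuki's,
with the shortcut through Lemma \ref{LEM:mann} that he points out there.

\begin{thm}[Suzuki \cite{S}]\label{THM:converge}
Suppose that $C$ is compact.
Let $\{\mu_n\}$ be an asymptotically invariant sequence of means on $X$ with
$\|\mu_{n+1}-\mu_n\|\to0$, and let $\{\alpha_n\}$ be as in
Lemma \ref{LEM:mann}.
Then, for every $x_1\in C$, the iterates
$$ x_{n+1}=\alpha_nT_{\mu_n}x_n+(1-\alpha_n)x_n $$
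converge in norm to a point of $F(\mathcal S)$.
\end{thm}

\begin{proof}
By \eqref{EQ:lip}, Lemma \ref{LEM:mann} applies to $w_n=T_{\mu_n}x_n$,
so $\|w_n-x_n\|\to0$.
Take a subsequence $x_{n_j}\to z\in C$. Then
$$ \|T_{\mu_{n_j}}z-z\|\le2\|x_{n_j}-z\|+\|w_{n_j}-x_{n_j}\|\to0 . $$
Theorem \ref{THM:chara}, applied to $\{\mu_{n_j}\}$,
gives $z\in F(\mathcal S)$.
Each $T_{\mu_n}$ is nonexpansive and fixes $z$,
so the sequence $\|x_n-z\|$ is nonincreasing.
It has a subsequence tending to $0$, and therefore $x_n\to z$.
\end{proof}

\begin{rem}
The proofs of Theorems \ref{THM:chara} and \ref{THM:converge}
never interchange two elements of $S$.
Both theorems therefore hold for an arbitrary semigroup acting by
$T(st)=T(s)T(t)$, with invariance understood as invariance under the left
translations $a(t)\mapsto a(st)$.
For compact $C$, compare \cite{LMT}.
\end{rem}

\end{document}
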